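\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{mathtools,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}{\operatorname{C}}
\newcommand{\UC}{\operatorname{UC}}

\begin{document}

\title[Loss of quasiconvexity by averaging]{Loss of quasiconvexity in the periodic homogenization of viscous Hamilton-Jacobi equations: a proof by averaging}
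\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kosygina and Yilmaz proved that the effective Hamiltonian of a viscous Hamilton-Jacobi equation with Hamiltonian $G(p)+V(x)$ can fail to be quasiconvex when $G$ is quasiconvex and $V$ is periodic. We give a short proof of their theorem under a weaker hypothesis. For the potentials $V(x)=-nf'(nx)$, one explicit test function shows that the effective Hamiltonian converges, as $n\to\infty$, to an average of translates of $G$. The theorem then follows from the second derivative test for an average of two translates. The same argument shows that, in any dimension, every nonconvex $G$ with standard growth admits a smooth periodic potential whose effective Hamiltonian is not quasiconvex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the limit $\epsilon\downarrow0$ in the viscous Hamilton-Jacobi (HJ) equation
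\begin{equation}\label{eq:eps}
\pd_tu^\epsilon=\epsilon\Delta_xu^\epsilon+G(D_xu^\epsilon)+V\left(\frac{x}{\epsilon}\right),\quad(t,x)\in(0,\infty)\times\R^d,
\end{equation}
where $G$ is continuous and the potential $V$ is Lipschitz and periodic. Under the usual growth conditions on $G$, this equation \emph{homogenizes} (\cite{LPV,Evans92}). This means that there is a continuous \emph{effective Hamiltonian} $\ol H$ such that, for each uniformly continuous initial datum, $u^\epsilon$ converges locally uniformly to the unique viscosity solution of
\begin{equation}\label{eq:eff}
\pd_t\ol u=\ol H(D_x\ol u),\quad(t,x)\in(0,\infty)\times\R^d,
\end{equation}
with the same datum.

Convexity passes from $G$ to $\ol H$ (\cite{LPV,Evans92}). If the Laplacian is removed, then so does \emph{quasiconvexity}, that is, the convexity of all sublevel sets (\cite{DS09,AS}). Quasiconvexity also survives in the viscous equation for a class of one-dimensional random potentials (\cite{Y21}). Kosygina and Yilmaz \cite{KY} discovered that it can be lost when the equation is viscous and $V$ is periodic. Their example has since been used by Jin \cite{Jin} to show that viscosity can destroy the stochastic homogenization of quasiconvex equations for $d\ge2$.

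The proof in \cite{KY} builds a corrector, i.e., a solution of the cell problem, at which the linearized equation is degenerate, and then examines the correctors near it. It requires an exactly balanced profile, the existence and ordering of correctors, a Harnack-type bound for their differences, and a sub- and supersolution argument for an ODE.

We give a proof that needs none of these. Let $d=1$, let $f$ be smooth and periodic with mean $m$, and let $\ol H_n$ be the effective Hamiltonian for the potential $-nf'(nx)$. We show in a few lines that
\begin{equation}\label{eq:key}
\lim_{n\to\infty}\ol H_n(m+\theta)=\int_0^1G(\theta+f(y))\,dy.
\end{equation}
An average of quasiconvex functions need not be quasiconvex, and \eqref{eq:key} transfers this familiar fact to $\ol H_n$. The only PDE tool involved is comparison with a smooth function, which we prove from the definitions.

The test function behind \eqref{eq:key} is a two-scale expansion of the classical kind (\cite{BLP,Evans89}). The nearly two-valued profile $f$ that we use, and the idea of defining $V$ in terms of $f$, come from \cite{KY}. Averaging the nonlinearity has a precedent in the work of Malta, Saldanha and Tomei \cite{MST} on periodic ODEs, which we describe in Section \ref{ss:prev}.

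\section{Results}\label{sec:results}

\subsection{Basic notation and standing assumptions}\label{ss:setting}

By \emph{periodic} we mean $1$-periodic in each coordinate. We write $\UC(X)$ for the uniformly continuous functions on $X$. Solutions of HJ equations are viscosity solutions (see \cite{users}).

We call $G\in\Con(\R^d)$ \emph{admissible} if, for every smooth periodic $V$, equation \eqref{eq:eps} has a unique solution in $\UC([0,\infty)\times\R^d)$ for each initial datum in $\UC(\R^d)$, and it homogenizes. This only serves to define $\ol H$. It is part of the standing assumptions of \cite[Theorem 2.1]{KY}, where well-posedness is written as $G\in\mathcal G_0$ and homogenization is assumed.\footnote{All statement numbers from \cite{KY}, and all comparisons with that paper, refer to its first arXiv version.}

Let $\mathcal G_1$ be the class of $G$ such that, for some $\alpha_0,\alpha_1>0$ and $\eta>1$, and all $p,q\in\R^d$,
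\[
\alpha_0|p|^\eta-1/\alpha_0\le G(p)\le\alpha_1(|p|^\eta+1),\qquad|G(p)-G(q)|\le\alpha_1(|p|+|q|+1)^{\eta-1}|p-q|.
\]
Every $G\in\mathcal G_1$ is admissible. See \cite[Theorem 2.8]{DK17} for well-posedness, and \cite{Evans92} together with \cite[Theorem 4.1]{DK17} for homogenization, as explained in \cite[Appendix A]{KY}.

\subsection{Overview of previous results in one dimension}\label{ss:prev}

Let $G\in\Con^2(\R)$ be admissible and coercive, let $p_1<p_2$ satisfy $G'(p_1)<0<G'(p_2)$, and put $K_1=\max_{[p_1,p_2]}|G'|$. Theorem 2.1 of \cite{KY} states that, if
\begin{equation}\label{eq:KY}
G''(p_1)<0\quad\text{and}\quad G''(p_1)G'(p_2)e^{-K_1}<G''(p_2)G'(p_1)e^{K_1},
\end{equation}
then $\ol H$ is not quasiconvex for some periodic Lipschitz potential. For the particular choice $G(p)=p^2+3(1-\cos p)$, Jin \cite[Proposition 3.1]{Jin} combines the same construction with the implicit function theorem and obtains a nondegenerate local maximum of $\ol H$.

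For $d=1$, the cell problem is an equation for the operator $\phi\mapsto\phi'+G(\phi)$ on periodic functions. Malta, Saldanha and Tomei studied this operator by means of singularity theory, with no reference to homogenization. They show that, if the simplified operator $\phi\mapsto\phi'+\int_0^1G(\phi)$ has a Morin singularity of a given order, then so does the original one \cite[Lemma 3.5]{MST}. They use this to find critical points that are not folds when $G$ is a nonconvex polynomial \cite[Corollary 4.5]{MST}. Formula \eqref{eq:key} is an elementary comparison of the same two operators, valid for merely continuous $G$, and Theorem \ref{thm:multi} below is close in spirit to their corollary. We do not use their results.

\subsection{Our main result in one dimension}\label{ss:main}

\begin{theorem}\label{thm:main}
Let $G\in\Con^2(\R)$ be admissible. Suppose that $p_1,p_2\in\R$ satisfy
\begin{equation}\label{eq:hyp}
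G'(p_1)<0<G'(p_2)\quad\text{and}\quad\frac{G''(p_1)}{|G'(p_1)|}+\frac{G''(p_2)}{|G'(p_2)|}<0.
\end{equation}
Then there is a smooth periodic potential $V$ for which $\ol H$ is not quasiconvex.
\end{theorem}

\begin{remark}\label{rem:KY}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{KY}. Indeed, with $r_i=G''(p_i)/|G'(p_i)|$, condition \eqref{eq:KY} says that $r_1<0$ and $r_2<e^{-2K_1}|r_1|$, so $r_1+r_2<0$. Exchanging $r_1$ and $r_2$ covers the reflected condition in \cite[Remark 2.2]{KY}.
\end{remark}

As in \cite[Corollary 2.3]{KY}, the hypothesis can be produced by a local change of a convex function.

\begin{corollary}\label{cor:modify}
Let $G\in\Con^2(\R)$ be convex and coercive, and let $p_*<p^*$. There is a quasiconvex $\tilde G\in\Con^2(\R)$ that equals $G$ outside $(p_*,p^*)$ and satisfies \eqref{eq:hyp} for some $p_1,p_2$. Thus Theorem \ref{thm:main} applies to $\tilde G$ whenever $\tilde G$ is admissible, and in particular whenever $G\in\mathcal G_1$.
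\end{corollary}

\subsection{Extension to higher dimensions}

Within the class $\mathcal G_1$, no condition like \eqref{eq:hyp} is needed.

\begin{theorem}\label{thm:multi}
Let $d\ge1$, and suppose that $G\in\mathcal G_1$ is not convex. Then there is a smooth periodic potential $V$ for which $\ol H$ is not quasiconvex.
\end{theorem}

The function $G(p)=(|p|^2-1)^3$ is smooth, quasiconvex and nonconvex, and it belongs to $\mathcal G_1$. Hence Theorem \ref{thm:multi} contains the counterexample in dimensions $d\ge2$ asserted in \cite[Theorem 2.4]{KY}. Since homogenization preserves convexity, it also shows that, for $G\in\mathcal G_1$, the effective Hamiltonian is quasiconvex for all smooth periodic $V$ if and only if $G$ is convex.

\section{Outline of the proofs}\label{sec:outline}

\subsection{One dimension}

The derivative of a solution with average slope $\theta$ and speed $\ol H(\theta)$ should be a periodic function $\phi$ with mean $\theta$ and
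\[
\phi'+G(\phi)+V=\ol H(\theta).
\]
When $V(x)=-nf'(nx)$ and $n$ is large, only the viscous term $\phi'$ can balance $V$. So $\phi$ is nearly $f(nx)$ plus a constant, and integrating the equation suggests \eqref{eq:key}. We prove this in Section \ref{sec:correctors} by adding a correction of size $1/n$.

If $f$ is close to $p_1$ on a fraction $L$ of the period and to $p_2$ on the rest, the limit in \eqref{eq:key} is close to $LG(\theta+p_1)+(1-L)G(\theta+p_2)$. Under \eqref{eq:hyp}, this function has a strict local maximum at $0$ for a suitable $L$. Failure of quasiconvexity amounts to strict inequalities among three values, so it survives both approximations. This is the content of Section \ref{sec:construct}.

\subsection{Higher dimensions}

In Section \ref{sec:multi} we take potentials that depend only on $k\cdot x$, with $k\in\Z^d$. This reduces the problem to the restriction of $G$ to a line on which it is not convex.

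\section{Analysis of approximate correctors}\label{sec:correctors}

Throughout this section, $G$ is admissible. We begin with a standard bound.

\begin{lemma}\label{lem:comp}
Let $d\ge1$, let $V$ be smooth and periodic, and let $\theta\in\R^d$. For every periodic $F\in\Con^2(\R^d)$,
\begin{equation}\label{eq:compd}
\min_{\R^d}\big(\Delta F+G(\theta+DF)+V\big)\le\ol H(\theta)\le\max_{\R^d}\big(\Delta F+G(\theta+DF)+V\big).
\end{equation}
\end{lemma}

\begin{proof}
See Appendix \ref{app:comp}.
\end{proof}

Now let $d=1$. If $\phi\in\Con^1(\R)$ is periodic with mean $\theta$, then $F(x)=\int_0^x(\phi(y)-\theta)\,dy$ is periodic, and \eqref{eq:compd} becomes
\begin{equation}\label{eq:comp}
\min_\R\big(\phi'+G(\phi)+V\big)\le\ol H\left(\int_0^1\phi\right)\le\max_\R\big(\phi'+G(\phi)+V\big).
\end{equation}
Apart from the continuity of $G$, this is all that Lemma \ref{lem:avg} and Proposition \ref{prop:two} below use about $G$ and $\ol H$.

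\begin{lemma}\label{lem:avg}
Let $f\in\Con^\infty(\R)$ be periodic with mean $m$. For $n\in\mathbb N$, let $\ol H_n$ be the effective Hamiltonian for the potential $V_n(x)=-nf'(nx)$. Then, for every $\theta\in\R$,
\[
\lim_{n\to\infty}\ol H_n(m+\theta)=\Phi_f(\theta):=\int_0^1G(\theta+f(y))\,dy.
\]
\end{lemma}

\begin{proof}
The continuous periodic function $\Phi_f(\theta)-G(\theta+f(\,\cdot\,))$ has mean zero. So it has a periodic primitive $w$, which we choose with mean zero. Then
\[
\phi_n(x)=\theta+f(nx)+\frac1n\,w(nx)
\]
is periodic and $\Con^1$, with mean $m+\theta$. The term $nf'(nx)$ in $\phi_n'$ cancels $V_n$. Writing $y=nx$, we get
\[
\phi_n'(x)+G(\phi_n(x))+V_n(x)=\Phi_f(\theta)+G\Big(\theta+f(y)+\frac{w(y)}n\Big)-G\big(\theta+f(y)\big).
\]
Since $f$ and $w$ are bounded and $G$ is continuous, the right-hand side tends to $\Phi_f(\theta)$ uniformly in $y$. Apply \eqref{eq:comp}.
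\end{proof}

\section{The construction in one dimension}\label{sec:construct}

\begin{proposition}\label{prop:two}
Let $G\in\Con(\R)$ be admissible. Suppose that, for some $p_1,p_2\in\R$, $L\in(0,1)$ and $h>0$, the function
\[
\Phi(\theta)=LG(\theta+p_1)+(1-L)G(\theta+p_2)
\]
satisfies $\Phi(\pm h)<\Phi(0)$. Then there is a smooth periodic potential for which $\ol H$ is not quasiconvex.
\end{proposition}

\begin{proof}
Consider the periodic step function equal to $p_1$ on $[0,L)$ and to $p_2$ on $[L,1)$. Its mollifications $f$ are uniformly bounded and converge to it almost everywhere, so $\Phi_f\to\Phi$ pointwise by bounded convergence. Fix one with $\Phi_f(\pm h)<\Phi_f(0)$. By Lemma \ref{lem:avg}, $\ol H_n(m\pm h)<\ol H_n(m)$ for all large $n$. For such $n$, the function $\ol H_n$ is not quasiconvex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L=\dfrac{|G'(p_2)|}{|G'(p_1)|+|G'(p_2)|}$. Then $\Phi$ is a positive multiple of
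\[
\theta\mapsto\frac{G(\theta+p_1)}{|G'(p_1)|}+\frac{G(\theta+p_2)}{|G'(p_2)|}.
\]
By \eqref{eq:hyp}, $\Phi'(0)=0$ and $\Phi''(0)<0$. Hence $\Phi(\pm h)<\Phi(0)$ for small $h>0$, and Proposition \ref{prop:two} applies.
\end{proof}

\begin{remark}
Lemma \ref{lem:avg} also gives counterexamples in closed form. For the quasiconvex function $G(p)=(p^2-1)^3$ and $f(y)=\sin2\pi y$, we have
\[
\Phi_f(\theta)=\theta^6+\tfrac92\theta^4-\tfrac38\theta^2-\tfrac5{16},
\]
which has a strict local maximum at $0$. So the effective Hamiltonian of $(p^2-1)^3-2\pi n\cos(2\pi nx)$ is not quasiconvex when the integer $n$ is large.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:modify}]
Let $\Psi\in\Con^\infty(\R)$ be even, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $\Psi''(0)<0$. If $G$ is constant on $[p_*,p^*]$, then it is minimal there, and we first subtract from it a copy of $\Psi$ rescaled to that interval. We may therefore assume that $G$ is quasiconvex and coercive, and that $G'(p_0)\ne0$ for some $p_0\in(p_*,p^*)$. By coercivity, there is a $q$ with $G'(q)G'(p_0)<0$. Put
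\[
\tilde G(p)=G(p)+\delta^{3/2}\,\Psi\left(\frac{p-p_0}{\delta}\right).
\]
For small $\delta>0$, we have $\tilde G=G$ near $q$ and outside $(p_*,p^*)$. Also, $\tilde G'$ has the same sign as $G'$ everywhere, so $\tilde G$ is quasiconvex. Finally, $\tilde G'(p_0)=G'(p_0)$, while $\tilde G''(p_0)\to-\infty$ as $\delta\downarrow0$. Thus, for small $\delta$, $\tilde G$ satisfies \eqref{eq:hyp} with $\{p_1,p_2\}=\{p_0,q\}$. Adding a smooth compactly supported function preserves $\mathcal G_1$, which gives the last assertion.
\end{proof}

\section{Extension to higher dimensions}\label{sec:multi}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Since $G$ is continuous and not convex, there are $p,e\in\R^d$ with $2G(p)>G(p-e)+G(p+e)$. By continuity, we may take $e=hk$ with $h>0$ and $k\in\Z^d\setminus\{0\}$. Changing the sign of $k$ if necessary, we also have $G(p+hk)<G(p)$. Define
\[
G_1(s)=|k|^{-2}G(p+sk),\quad s\in\R.
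\]

\textbf{Step 1: Reduction to one dimension.} Given a smooth periodic $V_1$ on $\R$, let $\ol H$ be the effective Hamiltonian for $G$ and $V(x)=|k|^2V_1(k\cdot x)$, and set $\ol H_1(\theta)=|k|^{-2}\ol H(p+\theta k)$. If $\phi\in\Con^1(\R)$ is periodic with mean $\theta$, then $F(x)=\int_0^{k\cdot x}(\phi(y)-\theta)\,dy$ is periodic on $\R^d$, and
\[
\Delta F(x)+G(p+\theta k+DF(x))+V(x)=|k|^2\big(\phi'+G_1(\phi)+V_1\big)(k\cdot x).
\]
By Lemma \ref{lem:comp}, the bounds \eqref{eq:comp} hold for $G_1$, $V_1$ and $\ol H_1$. Hence so do Lemma \ref{lem:avg} and Proposition \ref{prop:two}. If $\ol H_1$ is not quasiconvex, then neither is $\ol H$. It remains to check the hypothesis of Proposition \ref{prop:two} for $G_1$.

\smallskip

\textbf{Step 2: Choice of the two translates.} For $j\in\Z$, let $b_j=G_1((j+1)h)-G_1(jh)$. Our choice of $p$, $k$ and $h$ gives $b_0<\min\{0,b_{-1}\}$. So there are $\beta>0$ and $r>1$ with
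\[
b_0<-r\beta<-\beta<b_{-1}.
\]
There is also a $j$ with $b_{j-1}>0$ and $b_j<rb_{j-1}$. Indeed, some $b_i$ is positive by coercivity. If no such $j$ existed, then $b_{i+l}\ge r^lb_i$ for all $l\ge0$, contrary to the polynomial growth of $G$.

Take $p_1=0$, $p_2=jh$ and $L=b_{j-1}/(b_{j-1}+\beta)$, so that $(1-L)b_{j-1}=L\beta$. Then the function $\Phi(\theta)=LG_1(\theta)+(1-L)G_1(\theta+jh)$ satisfies
\begin{align*}
\Phi(0)-\Phi(-h)&=Lb_{-1}+(1-L)b_{j-1}=L(b_{-1}+\beta)>0,\\
\Phi(h)-\Phi(0)&=Lb_0+(1-L)b_j<L(b_0+r\beta)<0.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:comp}}\label{app:comp}

Let $u$ solve \eqref{eq:eps} with $\epsilon=1$ and $u(0,x)=\theta\cdot x$. By uniqueness, $u(t,x)-\theta\cdot x$ is periodic in $x$. With the same initial datum, $\epsilon u(t/\epsilon,x/\epsilon)$ solves \eqref{eq:eps} and $\theta\cdot x+t\ol H(\theta)$ solves \eqref{eq:eff}. Homogenization at the point $(1,0)$ therefore says that $u(t,0)/t\to\ol H(\theta)$ as $t\to\infty$.

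Let $\lambda$ be the maximum in \eqref{eq:compd}. For $\delta>0$, put
\[
\psi(t,x)=\theta\cdot x+F(x)+\lambda t+\delta t^2.
\]
The function $u-\psi$ is periodic in $x$. It tends to $-\infty$ as $t\to\infty$, because the uniformly continuous function $u$ grows at most linearly. So it attains its maximum at some $(t_0,x_0)$. If $t_0>0$, then the definition of a viscosity subsolution gives
\[
\lambda+2\delta t_0\le\Delta F(x_0)+G(\theta+DF(x_0))+V(x_0)\le\lambda,
\]
which is impossible. Hence $t_0=0$ and $u-\psi\le-\min F$. Letting $\delta\downarrow0$, we obtain $u(t,0)\le\lambda t+F(0)-\min F$, and so $\ol H(\theta)\le\lambda$. The lower bound follows in the same way, with $\lambda$ the minimum in \eqref{eq:compd}, $\delta<0$, and a minimum point of $u-\psi$.\qed

\smallskip

If $\ol H(\theta)$ is instead defined through a periodic solution $F_\theta$ of the cell problem $\Delta F_\theta+G(\theta+DF_\theta)+V=\ol H(\theta)$, then \eqref{eq:compd} follows by testing that equation at a maximum and at a minimum of $F_\theta-F$. Our results thus hold for either definition.

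\end{document}
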